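\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Compositeness condition and pole masses beyond the leading
logarithm in the Nambu--Jona-Lasinio model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the compositeness condition of the dimensionally regularized
Nambu--Jona-Lasinio model at next-to-leading order in $1/N$ and to all
orders in $1/I$, where $I=1/8\pi^2(4-d)$ plays the role of the cutoff
logarithm. The on-shell couplings and the ratio of the pole masses are
given by compact convergent integrals, and the scalar width is found in
closed form. We show that the correction puts the scalar below the
two-fermion threshold for every $3\le d<4$. Without the Nambu--Goldstone
boson this holds for $2<d<4$, so the scalar of the three-dimensional
Gross--Neveu model is a true bound state at large $N$. The solution
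reduces to Akama's as $d\to4$ and agrees with the exact Gross--Neveu
spectrum as $d\to2$.
\end{abstract}
\maketitle

A theory of a composite particle ought to predict its mass and couplings
from the dynamics of its constituents. This is rarely possible in a
relativistic system. The Nambu--Jona-Lasinio (NJL) model \cite{NJL},
which underlies many descriptions of hadrons and of composite Higgs
bosons, is one of the few places where it can be attempted
systematically.

The model is a Yukawa model subject to the compositeness condition
\begin{equation}
Z_\phi=Z_\lambda=0 \label{CC}
\end{equation}
on the renormalization constants of the boson field and of its quartic
coupling \cite{cc}. Akama \cite{Akama} solved (\ref{CC}) at
next-to-leading order in $1/N$, where $N$ is the number of colors, and
found
\begin{equation}
g^2=\frac1{NI}\Big(1-\frac1N\Big),\quad
\lambda=\frac1{NI}\Big(1-\frac{10}N\Big),\quad
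\frac{m_\sigma}{m_\psi}=2\Big(1-\frac9{2N}\Big). \label{Ak}
\end{equation}
Here $I=1/16\pi^2\epsilon$ in $d=4-2\epsilon$ dimensions, so that
$1/\epsilon$ corresponds to the logarithm of the squared cutoff. Only the
leading order in $1/I$ is kept in (\ref{Ak}). It was left open whether
the other orders would tame the large corrections.

The condition (\ref{CC}) places the minimally subtracted couplings at a
zero of the $\beta$ functions \cite{fix} (see also \cite{ZJ}). These
functions have been calculated to four loops \cite{Zerf}, and for a real
scalar to all loops at order $1/N$ \cite{ADB}. They give the ratio of the
\emph{running} masses, which differs from the physical ratio beyond the
leading order in $1/I$. The meson-loop diagrams needed for the physical
ratio are well known \cite{loops,HKK}, but they have mostly been treated
numerically or only for their divergences. Pallante \cite{Pal} estimated
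the scalar mass by neglecting the momentum dependence of the vertices.
For $d=3$, Allton {\it et al.} \cite{All} studied on the lattice whether
the scalar is bound at all, and knew of no analytic calculation of its
binding energy. We have found none since. In this paper we complete
(\ref{Ak}) to all orders in $1/I$ for the physical masses and couplings,
and we determine the sign of the mass shift.

We consider the Yukawa model of an $N$-plet fermion $\psi$ and a complex
scalar $\phi$,
\begin{equation}
{\cal L}_{\rm Y}=Z_\psi\bar\psi i\gamma\!\cdot\!\partial\psi
+Z_gg(\bar\psi_{\rm L}\phi\psi_{\rm R}+{\rm h.c.})
+Z_\phi|\partial\phi|^2-M_0^2|\phi|^2-Z_\lambda\lambda|\phi|^4 ,
\end{equation}
in the broken phase, with ${\rm tr}\,1=4$ and an anticommuting
$\gamma_5$. We renormalize on shell. The Nambu--Goldstone pole of $\phi$
has the canonical residue, and $g$ and $\lambda$ are defined through the
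pole masses by
\begin{equation}
m_\psi=g\langle\phi\rangle,\qquad
{\rm Re}\,m_\sigma^2=4\lambda\langle\phi\rangle^2 . \label{os}
\end{equation}
The couplings will be quoted in units of $m_\psi$. Under (\ref{CC}), a
rescaling of the fields gives the NJL model in its Euclidean
auxiliary-field form,
\begin{equation}
{\cal L}_{\rm N}=\bar\psi(\gamma\!\cdot\!\partial+\sigma+i\gamma_5\pi)\psi
+(\sigma^2+\pi^2)/f_0 . \label{LN}
\end{equation}
We eliminate $f_0$ in favor of the exact $\langle\sigma\rangle$, which we
set to 1 during the calculation. If $\Gamma_\sigma(p^2)$ and
$\Gamma_\pi(p^2)$ are the inverse propagators of (\ref{LN}), then
$\langle\phi\rangle^2=\Gamma_\pi'(0)/2$. To solve (\ref{CC}) for $g$ and
$\lambda$ we therefore need $m_\psi$, $\Gamma'_\pi(0)$ and the zero of
$\Gamma_\sigma$. We assume $3<d<4$ until further notice.

We begin with the lowest order. Write $\int_l=\int d^dl/(2\pi)^d$,
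$D_l=l^2+1$, and
\begin{equation}
B_k=\int_l\frac1{D_lD_{l+k}}=b\int_0^1\!dt\,[1+t(1-t)k^2]^{-\epsilon},
\qquad b=\frac{\Gamma(\epsilon)}{(4\pi)^{d/2}}=I[1+O(\epsilon)].
\end{equation}
The fermion loop and the gap equation give $\Gamma_a=2NP_a$ for
$a=\sigma,\pi$, where
\begin{equation}
P_a(k)=(k^2+\mu_a)B_k,\qquad \mu_\sigma=4,\quad\mu_\pi=0 .
\end{equation}
Hence $g^2=\lambda=1/Nb$, and $m_\sigma=2m_\psi$ for every $I$. The
scalar sits exactly at threshold, and this is what makes the next order
tractable.

At the next order there is one meson loop, with propagators $1/2NP_a$ and
fermion loops as vertices. A nonzero $Z_\phi$ adds the same multiple of
$k^2$ to both $P_a$ and so regularizes this loop in a chirally symmetric
way. The combinations we need converge after symmetrization under
$k\to-k$, and we put $Z_\phi=0$ in them directly. This symmetrization is
understood below.

Let an external meson $e$ carry momentum $p$ and an internal meson $a$
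carry momentum $k$. Define
\begin{gather}
q=k-p,\quad w=k\!\cdot\!p,\quad s=k^2-w,\quad
\hat p=p^2+\mu_e,\quad\hat k=k^2+\mu_a,\nonumber\\
J_k=\int_l\frac1{D_l^2D_{l+k}},\qquad
(C,\,E,\,F)=\int_l\frac{(1,\ 1/D_l,\ 1/D_{l+p+k})}{D_lD_{l+p}D_{l+k}} .
\end{gather}
Partial fractions give $wF=C(k)-C(-k)$. Up to an overall sign, a pair of
$\pi$ vertices simply reverses the mass on the fermion lines between
them. The triangle diagrams then give the $\sigma aa$ vertex $8NT_a$,
with $p$ the momentum of $\sigma$ and
\begin{equation}
T_\pi=B_p-sC,\qquad T_\sigma=T_\pi+B_k+B_q-(p^2+4)C . \label{T}
\end{equation}
For the boxes we use, with $m_i=\pm1$,
\begin{gather}
{\rm tr}\prod_{i=1}^4(m_i-i\gamma\!\cdot\!l_i)
=4(a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}),\nonumber\\
2a_{ij}=D_{l_i}+D_{l_j}-(l_i-l_j)^2-[m_i-(-1)^{i-j}m_j]^2 .
\end{gather}
The $eeaa$ vertex has four planar and two crossed orderings. Each
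contributes, respectively,
\begin{align}
&2N\big[B_q+b-(2w+8\theta)C-\hat kJ_k-\hat pJ_p+\hat p\hat kE\big],
\nonumber\\
&2N\eta\big[2B_q-\hat p\hat kF+8\theta\{(\hat p+k^2)F-2C\}\big].
\end{align}
Here $\eta=2\delta_{ea}-1$ and $\theta=\delta_{e\sigma}\delta_{a\sigma}$.
The corrected gap equation subtracts from this vertex the $\sigma aa$
vertex at $p=0$, which is $8N(b-\hat kJ_k+2\delta_{a\sigma}B_k)$. The
difference is $8N\Xi_{ea}$, where
\begin{equation}
\Xi_{ea}=2\delta_{ea}B_q-2\delta_{a\sigma}B_k-2wC-\hat pJ_p
+\hat p\hat k\Big(E-\frac\eta2F\Big)+4\theta[(\hat p+k^2)F-4C].
\label{Xi}
\end{equation}
Thus $\Gamma_e=2NP_e+\Pi_e$ with
\begin{align}
\Pi_\sigma&=\sum_a\int_k\Big[\frac{2\Xi_{\sigma a}}{P_a(k)}
-\frac{8T_a^2}{P_a(k)P_a(q)}\Big],\label{Ps}\\
\Pi_\pi&=\int_k\Big[\sum_a\frac{2\Xi_{\pi a}}{P_a(k)}
-\frac{16(B_q-wC)^2}{P_\pi(k)P_\sigma(q)}\Big].\label{Pp}
\end{align}
The integrand of $\Pi_\pi$ vanishes at $p=0$, as the Goldstone theorem
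demands. The self-energy of a fermion with the on-shell momentum $p/2$
gives $m_\psi=1+\delta m$, where
\begin{equation}
\delta m=-\frac1{4N}\sum_a\int_k\frac{w_a}{sP_a(k)}\bigg|_{p^2=-4},
\qquad w_a=w+\mu_a=\hat k-s . \label{dm}
\end{equation}

Now we locate the scalar pole. We rewrite the lowest-order
$\Gamma_\sigma$ with the mass $m_\psi$ in the loop, which adds
$-8N\delta m\,(2B_p-\hat pJ_p)$ to $\Pi_\sigma$. Let $-W$ be the limit of
this sum as $\hat p\to0$. In units of $m_\psi$, the pole is then
determined at large $N$ by
\begin{equation}
2N\delta\,B_p\big|_{p^2=\delta-4}=W,\qquad
\delta=4-m_\sigma^2/m_\psi^2 . \label{pole}
\end{equation}
For $d>3$, the integrals $B_p$, $C$ and $F$ stay finite at threshold,
while $E$ and $J_p$ grow as $\hat p^{(d-5)/2}$. All terms with an
explicit factor $\hat p$ therefore drop out. After symmetrization,
$k^2F-2C$ equals $-2T_\pi/w$. We obtain
\begin{equation}
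-W=\int_k\bigg\{\sum_a\Big[\frac{4w_aT_\pi}{sP_a(k)}
-\frac{8T_a^2}{P_a(k)P_a(q)}\Big]
+\frac4{P_\sigma(k)}\Big[B_q-B_k-\frac{4T_\pi}w\Big]\bigg\}. \label{W0}
\end{equation}
We take $p=(2i,\vec0\,)$ and $\kappa=|\vec k|$, so that
\begin{equation}
w=2ik_0,\qquad s=\tfrac12(k^2+q^2)+2,\qquad k^2q^2=s^2-4\kappa^2 .
\label{kin}
\end{equation}
The $k_0$ contour is the real axis, with the principal value at $w=0$. In
terms containing $1/q^2$ it is deformed according to the Feynman
prescription.

To simplify (\ref{W0}), introduce Feynman parameters with
$x_1+x_2+x_3=1$ and put
\begin{equation}
\Delta=1-4x_1x_2+x_1x_3k^2+x_2x_3q^2,\quad
H=2b\!\int\!d^2x\,\Delta^{-\epsilon},\quad
\tau=(d-2)\frac{\kappa^2H}s . \label{H}
\end{equation}
Then $C=\epsilon b\int d^2x\,\Delta^{-1-\epsilon}$. We use the
dimension-shift method \cite{BDK}. Write $\Delta=\sum c_{ij}x_ix_j$ with
symmetric $c$. By (\ref{kin}), the vector
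$v=(-wq^2,\,(w+4)k^2,\,4s)/2s^2$ satisfies $\sum_jc_{ij}v_j=1$ and
$V\equiv\sum_iv_i=4\kappa^2/s^2$. Gauss's theorem for
$(Vx-v)\Delta^{-\epsilon}$ on the triangle gives
\begin{equation}
v_1B_q+v_2B_k+v_3B_p=2C+(1-\epsilon)VH .
\end{equation}
Both vertices in (\ref{T}) now take the same form,
\begin{equation}
T_a=\tau+\frac{w_aP_a(q)+w_a'P_a(k)}{4s},\qquad w'_a=q^2+\mu_a-s .
\label{red}
\end{equation}
It follows that
\begin{equation}
\frac{4w_aT_a}{sP_a(k)}-\frac{8T_a^2}{P_a(k)P_a(q)}
=-\frac{4w_a\tau}{sP_a(k)}-\frac{8\tau^2}{P_a(k)P_a(q)}
+\frac{2(T_a+\tau)}s\Big[\frac{w_a}{P_a(k)}-\frac{w'_a}{P_a(q)}\Big].
\label{sq}
\end{equation}
The last term is odd under $k\to p-k$. It falls as $|k|^{-3}$, so a shift
of $k$ leaves no surface term for $d<4$, and its integral vanishes. The
part of the integrand of (\ref{W0}) not contained in the left side of
(\ref{sq}) is, again by (\ref{red}),
\begin{equation}
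\frac4{P_\sigma(k)}\Big[B_q-B_k-\frac{w_\sigma}s(B_k+B_q)
-\frac{4T_\pi}w\Big]=\frac{16(B_k-\tau)}{wP_\sigma(k)} .
\end{equation}
Its $B_k$ term is odd in $k$. Since $w_\sigma/s+4/w=4\kappa^2/sw$, we
arrive at $W=W_1+W_2$ with
\begin{align}
W_1&=4\int_k\frac\tau s\Big[\frac{4\kappa^2}{wP_\sigma(k)}
+\frac{\nu w}{P_\pi(k)}\Big],\nonumber\\
W_2&=8\int_k\tau^2\Big[\frac1{P_\sigma(k)P_\sigma(q)}
+\frac\nu{P_\pi(k)P_\pi(q)}\Big]. \label{W}
\end{align}
These are convergent integrals over $k_0$ and $\kappa$. The NJL model has
$\nu=1$. Omitting $\pi$ from (\ref{LN}) gives the Gross--Neveu model
\cite{GN}, which has $\nu=0$.

Next we calculate $\Gamma_\pi'(0)$. Let $x=k^2$, $X=x+4$, $B=B_k$,
$J=J_k$ and $j=J/B$, and let a prime on these functions denote $d/dx$.
Integration by parts and dimensional analysis give
\begin{equation}
XJ=b-(d-3)B,\qquad xB'=2J-\epsilon B . \label{ibp}
\end{equation}
For small $p$ we have $C\simeq J-wJ'$, $F\simeq-2J'$,
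$2E\simeq(1+\epsilon)J+(x+2)J'$ and $J_p\simeq\epsilon b/2$. After the
angular average, the coefficients of $p^2$ in (\ref{Pp}) are
\begin{align}
2\Xi_{\pi a}:&\quad\frac{4xJ'}d-\epsilon b
+\hat k[(1+\epsilon)J+(x+2+2\eta)J']
-\frac{8\delta_{a\pi}}d[J+(x+2)J'],\nonumber\\
\frac{(B_q-wC)^2}{P_\sigma(q)}:&\quad\frac1{dX}\Big[-4J'-2J
-\frac{4(x+2)J}X+\frac{6\epsilon B}X-\frac{16B}{X^2}+\frac{xJ^2}B\Big].
\end{align}
Eliminating $b$ and $J'$ by (\ref{ibp}), we find
\begin{equation}
\Pi_\pi'(0)=\int_k\bigg\{\frac{256}{dxX^3}-\frac{32\epsilon}{xX^2}
+\frac{2(d-2)j}d\Big[\frac1x-\frac{d-1}X\Big]
+\frac{16j}{dX}\Big[\frac{7-d}X-j\Big]\bigg\}.
\end{equation}
The first two terms integrate to $2^{d-1}\epsilon(d-3)b/d$. By
(\ref{os}),
\begin{equation}
\frac1{g^2}=\frac{\langle\phi\rangle^2}{m_\psi^{d-2}}
=Nb[1-(d-2)\delta m]+\frac12\Pi'_\pi(0)\equiv b(N+G).
\end{equation}
In (\ref{dm}) we substitute $b/B=Xj+d-3$ and use
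$\sum_a\int_kw_a/s\hat k=b(2^{d-1}-4)/(d-2)$. The result is
\begin{align}
G={}&(d-3)\Big(\frac{2^{d-1}}d-1\Big)
+\frac1{2b}\int_kj\,\bigg\{(d-2)\Big[\frac Xs-1
-\frac{2(d-1)}d\Big(\frac1x+\frac1X\Big)\Big]\nonumber\\
&\hspace{50mm}+\frac{16}{dX}\Big[\frac{7-d}X-j\Big]\bigg\}, \label{G}
\end{align}
with $s=k^2-2ik_0$. At large $k$ we have $j\sim|k|^{2-d}$, and the
angular average of $X/s-1$ is $4(d-1)/(dx)+O(x^{-2})$. The logarithmic
divergences of $\delta m$ and $\Pi'_\pi(0)$ have thus canceled, and
(\ref{G}) converges.

At threshold $B_p=b/(d-3)$. Equations (\ref{os}) and (\ref{pole}) then
give the solution of the compositeness condition to all orders in $1/I$:
\begin{gather}
g^2=\frac1{Nb}\Big[1-\frac GN+o\Big(\frac1N\Big)\Big],\qquad
\lambda=\frac1{Nb}\Big[1-\frac{G+2\,{\rm Re}\,R}N
+o\Big(\frac1N\Big)\Big],\label{sol}\\
\frac{m_\sigma}{m_\psi}=2\Big[1-\frac RN+o\Big(\frac1N\Big)\Big],\qquad
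R=\frac{(d-3)W}{16b}, \label{ratio}
\end{gather}
with $W$ from (\ref{W}) and $G$ from (\ref{G}).

The imaginary part of $W$ comes only from the cut at $k^2=q^2=0$. There
$\kappa=1$, $s=2$, and one of the integrations in (\ref{H}) is
elementary, leaving $\tau=b\int_0^1dt\,(1-t^{d-2})/(1-t^2)$. The massless
loop is
\begin{equation}
\int_k\frac1{k^2q^2}=b\,e^{i\pi\epsilon}\int_0^1\!dt\,(1-t^2)^{-\epsilon}.
\label{B00}
\end{equation}
The width for $\sigma\to\pi\pi$ is therefore $4m_\psi\,{\rm Im}\,R/N$,
where, with $\Psi=\Gamma'/\Gamma$,
\begin{equation}
{\rm Im}\,R=\frac{\pi^{3/2}\,
[\Psi(\frac32-\epsilon)-\Psi(\frac12)]^2}
{8\,\Gamma(\epsilon)\,\Gamma(\frac12-\epsilon)} . \label{width}
\end{equation}

We now prove that the integrals (\ref{W}) satisfy
\begin{equation}
{\rm Re}\,W>0\quad(\nu=1,\ 3\le d<4),\qquad\quad
W>0\quad(\nu=0,\ 2<d<4). \label{pos}
\end{equation}

Consider $W_1$ first, at fixed $|k|=2r$. Put $\xi=ik_0/|k|$, so that
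$w=4r\xi$ and $s=4r(r-\xi)$. We have
$\Delta=(1-2x_2)^2+x_3(1-x_3)k^2-2x_2x_3w$. For $0<\epsilon<1$,
$\Delta^{-\epsilon}$ is a positive superposition of $1/(\Delta+t)$ with
$t>0$. Hence $H$ is a positive superposition of $1/(r'-\xi)$ with $r'>0$.
The angular measure times $\kappa^2$ is the distribution of
$\xi=i\rho\cos\varphi$ under the weight $(1-\rho^2)^{d/2-1}$ on the unit
disk. It thus suffices to show, for $0<\rho\le1$, that
\begin{equation}
{\rm P}\!\int_0^{2\pi}\frac{d\varphi}{2\pi}\,
\frac{r^2+h\xi^2}{\xi(r-\xi)^2(r'-\xi)}>0,\qquad
h=r^2+\nu(1+r^2)\le1+2r^2 . \label{ang}
\end{equation}
The average of $1/(\zeta-\xi)$ over $\varphi$ is
$(\zeta^2+\rho^2)^{-1/2}$ for $\zeta>0$. The average of
$(r^2+h\xi^2)/\xi(\zeta-\xi)$ is therefore $\Phi(\zeta)-h$, where
\begin{equation}
\Phi(\zeta)=\frac{r^2}{\rho^2}\Big(\frac1u-u\Big)+hu,\qquad
u=\frac\zeta{\sqrt{\zeta^2+\rho^2}} .
\end{equation}
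The left side of (\ref{ang}) is the divided difference
$[\Phi(r')-\Phi(r)-(r'-r)\Phi'(r)]/(r'-r)^2$. Now $\Phi$ is strictly
convex in $u$, and $u$ is concave in $\zeta$. At $\zeta=r$ the slope is
$\Phi_u=h-1-2r^2/\rho^2\le0$. For $r'\ne r$ these facts give
\begin{equation}
\Phi(r')-\Phi(r)>\Phi_u\,[u(r')-u(r)]\ge\Phi_u\,u'(r)(r'-r)
=\Phi'(r)(r'-r),
\end{equation}
and so $W_1>0$.

Next consider $W_2$. Let ${\cal K}$ be the convex cone of expressions
\begin{equation}
A=\alpha k^2+\alpha'q^2+\gamma,\qquad \alpha,\alpha'\ge0,\quad
\gamma\ge4\max(\alpha,\alpha').
\end{equation}
It contains $s$, and it contains $k^2+t$ and $q^2+t$ for $t\ge4$. It also
contains $\Delta$, for which $\gamma-4\alpha=(1-2x_1)^2$ and
$\gamma-4\alpha'=(1-2x_2)^2$. Take $\kappa^4$ times a product of negative
powers of elements of ${\cal K}$, multiplied by at most one of $1/k^2$
and $1/q^2$. Its integral is positive. Indeed, Feynman parameters combine
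the denominators into one with $\alpha+\alpha'=1$ and
$\gamma\ge4\min(\alpha,\alpha')$. A shift along $p$ leaves $\kappa$
unchanged and turns this denominator into $l^2+\gamma-4\alpha\alpha'>0$.

The function $B_k$ is a positive superposition of $1/(k^2+t)$ with
$t\ge4$. Thus ${\rm Im}\,P_a$ has the sign of ${\rm Im}\,k^2$. Since $P_a$
grows at infinity, $1/P_\sigma$ and $1/P_\pi-1/bk^2$ are superpositions of
the same kind. Every part of $W_2$ is therefore positive, with the
possible exception of a positive multiple of
\begin{equation}
\nu Y,\qquad Y=\int_k\frac{\kappa^4H^2}{s^2k^2q^2}.
\end{equation}
This proves (\ref{pos}) for $\nu=0$.

For $\nu=1$ let $\epsilon\le\frac12$. Then $H^2$ is a positive
superposition of $A^{-2\epsilon}$, and hence of $1/A$, with
$A\in{\cal K}$. In the identity
\begin{equation}
\frac1A=\frac2{\gamma s}
+\frac{(\gamma-4\alpha)k^2+(\gamma-4\alpha')q^2}{2\gamma sA},
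\end{equation}
each piece of the second term cancels one massless pole and so
contributes non-negatively to $Y$. The first term contributes a positive
multiple of
\begin{equation}
\int_k\frac{16\kappa^4}{s^3k^2q^2}
=\int_k\Big[\frac s{k^2q^2}-\frac1s-\frac{4\kappa^2}{s^3}\Big]
=2\int_k\frac1{k^2q^2}-b\,\frac{(1-2\epsilon)(2-\epsilon)}{1-\epsilon},
\label{last}
\end{equation}
where we used (\ref{kin}) and regularized the separate terms
dimensionally. On $[0,\frac12]$ the function
$\cos\pi\epsilon/(1-2\epsilon)$ is concave with end values $1$ and
$\pi/2$. It is therefore at least $1+\epsilon$, which is at least
$(2-\epsilon)/(2-2\epsilon)$. By (\ref{B00}) the real part of
(\ref{last}) is non-negative, and (\ref{pos}) is proved.

Let us see how (\ref{Ak}) is corrected for small $\epsilon$. At fixed $k$
the functions $B_k$, $B_q$, $T_\pi$ and $T_\sigma/3$ all equal
$b[1+O(\epsilon)]$. If we replace them by $b$ in (\ref{W0}), $-W$ becomes
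the sum, with weights $4$, $4\nu$, $-72$ and $-8\nu$, of
\begin{gather}
\int_k\frac{w+4}{s(k^2+4)}\simeq b[3+(3-8\ln2)\epsilon],\qquad
\int_k\frac w{sk^2}\simeq-b(1+\epsilon),\nonumber\\
\int_k\frac1{(k^2+4)(q^2+4)}\simeq
b\Big[1+\Big(2-\frac\pi{\sqrt3}-2\ln2\Big)\epsilon\Big],\nonumber\\
\int_k\frac1{k^2q^2}\simeq b[1+(2-2\ln2+i\pi)\epsilon].
\end{gather}
The remainder matters at this order only through its $1/k^4$ tail. At
large $k$ we have $B_q/B_k\simeq(q^2/k^2)^{-\epsilon}$. Equation
(\ref{red}) and the symmetry $k\to p-k$ give
$T_\pi/B_k\simeq(1-2\epsilon)(1+\epsilon w/k^2)$. The three terms of
(\ref{W0}) then add $(4\nu-28)\epsilon b$, $(32\nu+96)\epsilon b$ and
$-8\epsilon b$. In (\ref{G}) the integral term is $O(\epsilon^2)$, since
$j$ and $1/b$ are both $O(\epsilon)$. For $\nu=1$ we find
\begin{align}
R&=\frac92-\Big(\frac{11}2+8\ln2+\frac{3\sqrt3\,\pi}2
-\frac{i\pi}2\Big)\epsilon+O(\epsilon^2),\nonumber\\
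G&=1-(1+4\ln2)\epsilon+O(\epsilon^2). \label{exp}
\end{align}
At $\epsilon=0$ this is (\ref{Ak}). The coefficient $9/2$ in the mass
ratio becomes $4.5-19.2\epsilon+\cdots$, and the coefficient $10$ in
$\lambda$ becomes $10-42.2\epsilon+\cdots$. Moreover, $R\to0$ as
$d\to3$. The non-leading orders in $1/I$ thus reduce the corrections
strongly, as was hoped in \cite{Akama}. By (\ref{pos}) they never reverse
the sign of the mass shift.

Equation (\ref{exp}) can be checked by an independent calculation, which
also gives these two orders in $1/I$ exactly in $N$. Let
$y=\bar g^2/16\pi^2$ and $z=4\bar\lambda/\bar g^2$, where the bars denote
$\overline{\rm MS}$ couplings. The two-loop functions of \cite{Zerf} read
\begin{align}
\beta_y/y&=-2\epsilon+2(N+1)y+\tfrac12(z^2-8z+7-12N)y^2,\nonumber\\
\beta_z&=[5z^2+2(N-1)z-8N]\,y+Q\,y^2,\nonumber\\
Q&=N(32+8z-10z^2)-\tfrac{31}2z^3+4z^2-\tfrac72z .
\end{align}
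Take the running fermion mass as both the unit and the renormalization
scale. The ordinary one-loop self-energies give the inverse $\pi$ residue
$1+yz/4$ and the pole masses $m_\psi^2=1-y\Sigma_\psi$ and
$m_\sigma^2=z+y\Sigma_\sigma$, where
\begin{align}
2\Sigma_\psi&=z-2-z\ln z-(4-z)\int_0^1\!dt\,\ln[t^2+z(1-t)],\nonumber\\
\Sigma_\sigma&=-N(4-z)\int_0^1\!dt\,\ln[1-zt(1-t)]
-\frac{z^2}4\big(20-3\sqrt3\,\pi-10\ln z+i\pi\big).
\end{align}
At the stable zero of the $\beta$ functions we obtain, up to
$O(\epsilon^2)$,
\begin{align}
\frac{m_\sigma^2}{m_\psi^2}&=z+\frac\epsilon{N+1}
\Big[\Sigma_\sigma+z\Sigma_\psi-\frac Q{2S}\Big],\nonumber\\
\frac1{bg^2}&=N+1+\epsilon\Big[\frac{z^2-8z+7-12N}{4(N+1)}
+\frac z4+\Sigma_\psi\Big]. \label{finN}
\end{align}
Here $z$ now stands for the known one-loop value $(S-N+1)/5$, with
$S=\sqrt{N^2+38N+1}$. As $N\to\infty$ we have $N(4-z)\to36$,
$-Q/2S\to48$ and $\Sigma_\psi\to1-4\ln2$. The two brackets tend to
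$44+64\ln2+12\sqrt3\,\pi-4i\pi$ and $-1-4\ln2$, in exact agreement with
(\ref{exp}). For $N=3$, (\ref{finN}) gives
$m_\sigma^2/m_\psi^2\simeq1.83+(1.26-0.66i)\epsilon$. Both orders
contribute positively to $\lambda$, whose negative value in (\ref{Ak})
comes from truncating the series in $1/N$.

The pole equation (\ref{pole}) also extends to $d\le3$, where $B_p$
diverges at threshold. We use the standard threshold power counting
\cite{BS}. The divergences come from a fermion pair with energy of order
$\hat p$ and momentum of order $\hat p^{1/2}$. In that region
$D_{l+k}\to s$. Once the mass shift (\ref{dm}) is included, the singular
functions appear only in $T_\pi=B_p-sC$, in $\hat p(E-J_p/s)$, and in
$\hat pC$ and $\hat pF$. The first has a finite limit and the others
vanish. The regions where $k$ is also small contribute $O(\hat p^{d-2})$,
or at most $O(\hat p^{(3d-7)/2})$ for a pion with $k=O(\hat p)$, up to
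logarithms. Hence (\ref{pole}) and (\ref{W}) hold throughout both ranges
in (\ref{pos}).

In the Gross--Neveu model, (\ref{pole}) therefore has a solution
$\delta>0$. At large $N$ its scalar is a true bound state for every
$2<d<4$. For $d=3$ we have $B_p\simeq\ln(16/\delta)/16\pi$, and in both
models
\begin{equation}
\frac{2m_\psi-m_\sigma}{m_\psi}\simeq\frac{2\pi W}{N\ln N}
\qquad(N\to\infty).
\end{equation}

The limit $d\to2$ tests our formulas far from small $\epsilon$. Take
$\nu=0$ and move the contour in (\ref{W}) to ${\rm Im}\,k_0=1$. On that
line the factor $d-2$ in $\tau$ makes both integrals vanish in the limit.
There remains the half residue at $k_0=0$,
\begin{equation}
4(d-2)\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\,\frac H{P_\sigma(k)} .
\end{equation}
For small $\kappa$, (\ref{H}) gives $H/P_\sigma\propto\kappa^{d-3}$, with
the coefficient $\pi^2/8$ at $d=2$. The integral thus has a pole at
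$d=2$, and $W\to\pi/4$. With $B_p\simeq1/4\sqrt\delta$, (\ref{pole})
yields $\delta=\pi^2/4N^2$. This is the large-$N$ form of the exact mass
$m_\sigma=2m_\psi\cos[\pi/(4N-2)]$ of the two-dimensional O($4N$) model
\cite{DHN}.

In the same limit the first term of (\ref{G}) vanishes, and the $1/x$
term contributes $-\frac12$. By (\ref{ibp}), the last term of the
integrand becomes $4/X^2+(4xj/X)'$ and contributes $+\frac12$. Thus
$G\to0$, in accord with bosonization, by which the stiffness of the phase
of $\phi$ is proportional to $N$ \cite{Wit}.

To summarize, (\ref{sol}) and (\ref{ratio}) give the on-shell solution of
the compositeness condition at next-to-leading order in $1/N$ with its
full dependence on $I$. The width is (\ref{width}), and the sign of the
mass shift is fixed by (\ref{pos}). These are statements within the $1/N$
expansion, and for small $N$ only (\ref{finN}) applies. Beyond the
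leading order in $1/I$ the coefficients belong to dimensional
regularization, that is, to the continuum model in $d$ dimensions. A
momentum cutoff in exactly four dimensions would give different ones. For
${\rm SU(2)_L\otimes SU(2)_R}$, (\ref{W}) and (\ref{ratio}) hold with
$\nu=3$ and $N\to2N$, but our proof of the sign does not cover that case.
Its sign, and the effects of gauge bosons, remain to be worked out.

\end{document}
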